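\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\modular}{\mathfrak{F}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\bO}{\breve{O}}
\newcommand{\bK}{\breve{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
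\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Witt vectors by deformations of modular functions\\ on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Uramoto's modularity theorem identifies the $\Lambda$-ring $E_K$ of algebraic Witt vectors over an imaginary quadratic field $K$ with the algebra $M_K$ of modular vectors, whose components are special values of deformation families of modular functions. Over CM fields of higher degree, Siegel modular functions give in general only a part of $E_K$. Using Shimura curves, we prove $E_K=M_K$ for every CM field. We then prove an integral form of this identity: locally at every prime, the integral Witt vectors are exactly the modular vectors of those families which are regular, near the CM points, on the torsion of Carayol's divisible module. Finally, we show that if $K$ is neither CM nor totally real, then special values on Shimura varieties with CM-split centre cannot produce $E_K$.
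\end{abstract}

\section{Introduction}
This paper continues the study of the \emph{modularity theorem} of Uramoto \cite{U3}. For a number field $K$, let $W_K:=W^a_{O_K}(O_{\bar K})$ be the ring of \emph{integral Witt vectors} and $E_K:=K\otimes W_K$ the ring of \emph{algebraic Witt vectors}. Their elements are vectors $(\xi_\ida)$ with entries in $K^{ab}$, indexed by the monoid $I_K$ of nonzero ideals of $O_K$. When $K$ is imaginary quadratic, Theorem 4.2.1 of \cite{U3} says that $E_K$ consists exactly of the \emph{modular vectors}. These are obtained by evaluating at CM points a family $(f_m)$ of modular functions indexed by $m\in M_2(\widehat\Z)$. We determine how far this theorem extends to other fields, and we refine it from $E_K$ to $W_K$.

Let $K\subseteq\C$ be a CM field with maximal real subfield $F$. We replace $M_2(\Q)$ by a quaternion algebra $B\supseteq K$ over $F$ whose only split real place is $F\subseteq\R$. Uramoto's axioms make sense on the Shimura curve of $B$ and define an algebra $M_K$ of modular vectors (cf.\ \S\ref{s4.1}). For a prime $\idp$ of $K$, the integral model of the curve defines a set $M_{K,\idp}$ of \emph{$\idp$-integral} modular vectors (cf.\ \S\ref{s4.3}). Our main result is the following.

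\begin{main}[modularity theorem]\leavevmode
\begin{enumerate}
\item For every CM field $K$ and every $B$ as above, $E_K=M_K$ in $(K^{ab})^{I_K}$.
\item Let $\idp$ be any prime of $K$, and take $B$ split at the prime of $F$ below $\idp$, which is always possible. Then the localization of $W_K$ at $\idp$ is given by $W_{K,(\idp)}=M_{K,\idp}$.
\item Let $K$ be a number field which is neither CM nor totally real. Then some vector in $E_K$ has a component outside the field generated over $K$ by all special points of all Shimura varieties whose connected centre splits over a CM field.
\end{enumerate}
\end{main}

\paragraph{Background}
The construction of \cite{U3} adapts the arithmetic subalgebra of Connes, Marcolli and Ramachandran \cite{CMR}. Two extensions to CM fields are known, both using Siegel modular functions. That of Yalkinoglu \cite{Y12} gives functions supported on the units of the Deligne--Ribet monoid. Uramoto \cite{U4} obtains functions on the whole monoid from ratios of theta functions, and characterizes the algebra that they generate; in general it is smaller than $E_K$. The abelian extensions accessible from Siegel varieties were described by Wei \cite{Wei}. On the other hand, Shimura \cite{Shimura} showed that the CM points of quaternionic curves yield the ray class fields of a CM field. Part (1) rests on his reciprocity law.

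The congruences that define Witt vectors disappear on tensoring with $K$, so an identity for $E_K$ does not determine $W_K$. For $K=\Q$ one has $W_\Q\simeq\Z[\Q/\Z]$ (cf.\ \cite{BS08} and \S3.3 of \cite{U3}). In general, $W_K$ is the union of the \emph{ray class algebras} of Borger and de Smit \cite{BS18}, and it is the commutative part of the integral Bost--Connes algebra of \cite{Y25}. Building on Gurney \cite{Gurney}, Borger and de Smit described the ray class algebras of imaginary quadratic fields through CM elliptic curves, and asked for something similar over CM fields. Part (2) gives a geometric description over all CM fields, although not by a $\Lambda$-scheme of finite type as in their question.

\paragraph{Contribution}
Once the right curve is used, the proof of (1) is short (\S\ref{s4.2}). Most of the paper is devoted to (2). In \S\ref{s3.1} we express integrality of Witt vectors, over any number field, as regularity on the torsion of Lubin--Tate groups; the local argument there is essentially that of Borger and de Smit. This shows that $\idp$-integral families give integral Witt vectors. For the converse, a regular function on the CM fibres must be extended to the ambient family without losing its invariance. The units of $F$ act there through groups whose order may be divisible by high powers of the residue characteristic, so averaging is not available. We construct instead an explicit basis of the invariants which is compatible with specialization (\S\ref{s3.2}). Together with a closed immersion statement for the CM locus, this proves (2) at each finite level (\S\ref{s4.3}). Part (3) is proved in \S\ref{s4.4}.

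The family representing a given vector in (2) is allowed to depend on $\idp$. We do not obtain closed formulas for generators, such as the Fricke functions provide when $F=\Q$.

\section{Preliminaries}
\label{s2}
This section fixes notation and states the results that we quote. Number fields are subfields of $\C$. A hat denotes $-\otimes_\Z\widehat\Z$, and $\cO(Y)$ is the coordinate ring of an affine scheme $Y$. We write $s\mapsto\sigma_s$ for the global and local Artin maps, normalized so that uniformizers give arithmetic Frobenius elements. The map $\hK^\times\to\Gal(K^{ab}/K)$ is surjective. When $K$ is totally imaginary, its kernel is the closure of $K^\times$.

\subsection{The $\Lambda$-ring $E_K$}
\label{s2.1}
Let $K$ be any number field, and let $\psi_\idp$ be the shift $(\xi_\ida)\mapsto(\xi_{\idp\ida})$. An $O_K$-subalgebra $W\subseteq\bar K^{I_K}$ is a \emph{$\Lambda$-ring} if $\psi_\idp\xi-\xi^{N\idp}\in\idp W$ for all $\xi\in W$ and all primes $\idp$. The ring $W_{O_K}(O_{\bar K})$ is the largest $\Lambda$-ring in $O_{\bar K}^{I_K}$ \cite{Borger}. Its elements integral over $O_K$ form the ring $W_K$, which is again a $\Lambda$-ring (Theorem 3.1.4 of \cite{U3}). We use the following description of $E_K$.

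\begin{prop}[\cite{U3,Y13}]
\label{EK}
The algebra $E_K$ is isomorphic to the algebra of locally constant functions $\varphi:\hO_K\to K^{ab}$ such that
\begin{equation}
\label{equiv}
\varphi(u\rho)=\sigma_u^{-1}\varphi(\rho)\qquad(u\in\hO_K^\times,\ \rho\in\hO_K).
\end{equation}
If the idele $s$ generates $\ida\in I_K$, then the vector $\xi$ attached to $\varphi$ and the shift $\psi_\ida$ are given by
\begin{equation}
\label{comp}
\xi_\ida=\sigma_s\varphi(s),\qquad(\psi_\ida\varphi)(\rho)=\sigma_s\varphi(s\rho).
\end{equation}
\end{prop}
\begin{proof}
By Corollary 3.1.6 of \cite{U3}, $E_K$ is the algebra of locally constant Galois-equivariant functions $DR_K\to K^{ab}$ on the Deligne--Ribet monoid. By \cite{Y13}, in the form used in \S4 of \cite{U3}, we have $DR_K\simeq\hO_K\times_{\hO_K^\times}\Gal(K^{ab}/K)$. Here $\ida$ corresponds to $(s,\sigma_s^{-1})$, and $\sigma$ acts by multiplying the second factor by $\sigma^{-1}$. Restrict the functions to $\hO_K\times\{1\}$.
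\end{proof}

From now on we identify $\xi$ with $\varphi$. We say that $\varphi$ has \emph{level} $\idf$ if it factors through $O_K/\idf$.

\subsection{Shimura curves}
\label{s2.2}
Let $K$ be a CM field with maximal real subfield $F$.

\begin{defn}[adapted quaternion algebra]
A quaternion algebra $B$ over $F$, given with an embedding $K\subseteq B$, is \emph{adapted to $K$} if it is split at $F\subseteq\R$ and ramified at the other real places.
\end{defn}

If $[F:\Q]$ is odd, there is such a $B$ split at all finite places. If $[F:\Q]$ is even, there is one ramified at exactly one finite place, which can be any prime inert in $K$. We fix an adapted $B$ and a maximal order $O_B\supseteq O_K$. Then $O_B\cap K=O_K$. Hence $\hO_B^\times\cap\hK^\times=\hO_K^\times$, and $O_K/\idn O_K\subseteq O_B/\idn O_B$ for every ideal $\idn$ of $O_F$.

For a compact open subgroup $U\subseteq\hB^\times$, the curve
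\[
B^\times\backslash\bigl((\C\setminus\R)\times\hB^\times/U\bigr)
\]
has a canonical model over $F$, which is connected (\cite{Shimura}; cf.\ \S1 of \cite{Carayol} and \S12 of \cite{Milne}). We denote by $X_U$ its \emph{base change to $K$}, which has at most two components. The group $\hB^\times$ acts on the right on $X:=\varprojlim X_U$, and the closure of $F^\times$ acts trivially. Let $\modular$ be the union of the rings of rational functions of the $X_U$. Its elements are our \emph{modular functions}. The group $\hB^\times$ acts on $\modular$, with open stabilizers, by $(g\cdot f)(x)=f(xg)$.

The group $K^\times$ has two fixed points in $\C\setminus\R$, and it is the stabilizer in $B^\times$ of each. For one of them, which we call $z$, \emph{Shimura's reciprocity law} says that the points $[z,g]$ are rational over $K^{ab}$ and that
\begin{equation}
\label{rec}
\sigma_s[z,g]=[z,s^{-1}g]\qquad(s\in\hK^\times,\ g\in\hB^\times).
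\end{equation}
Put $x_0:=[z,1]$. The stabilizer in $\Gal(K^{ab}/K)$ of its image in $X_U$ is the image of $U\cap\hK^\times$.

\subsection{Integral models}
\label{s2.3}
For a prime $\idp$ of a number field $K$, let $R:=O_{K,(\idp)}$ be the localization, $O_\idp$ the completion, and $p$ the residue characteristic. Let $\bK$ be the completed maximal unramified extension of $K_\idp$, with ring of integers $\bO$ and residue field $\bar k$.

In the setting of \S\ref{s2.2}, let $v$ be the prime of $F$ below $\idp$, and suppose that $B$ is split at $v$. Let $O_v$ be the ring of integers of $F_v$ and $\varpi$ a uniformizer. A subscript $v$ denotes $-\otimes_{O_F}O_v$, and a superscript $v$ denotes adelic components away from $v$. The standard representation of $O_{B,v}\simeq M_2(O_v)$ is free of rank one over $O_{K,v}$. We may therefore write
\[
O_{B,v}=\End_{O_v}(V),\qquad V:=O_{K,v},
\]
with $O_{K,v}$ acting on $V$ by multiplication. A \emph{divisible $O_v$-module} is a $p$-divisible group with an action of $O_v$ inducing the structural action on the Lie algebra.

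\begin{thm}[Carayol \cite{Carayol}, \S1.4 and \S\S5--6]
\label{carayol}
\leavevmode
\begin{enumerate}
\item For small compact open $H\subseteq\hB^{v,\times}$, the curves $X_{O_{B,v}^\times H}$ have smooth models $\cX_H$ over $R$, which are projective unless $B=M_2(\Q)$. The transition maps are finite \'etale, and the action of $\hB^{v,\times}$ extends to $\cX:=\varprojlim\cX_H$.
\item There is a $\hB^{v,\times}$-equivariant divisible $O_v$-module $\cG$ on $\cX$, of dimension one and $O_v$-height two, such that
\[
\cG[\varpi^n]_K=(X\times V/\varpi^nV)/O_{B,v}^\times,\qquad(xu,a)\sim(x,ua).
\]
Here $\hB^{v,\times}$ acts on the first factor, and $\varpi:\cG[\varpi^{n+1}]\to\cG[\varpi^n]$ is reduction on the second.
\item For $\bar y\in\cX(\bar k)$, the completed strict local ring at $\bar y$ is a power series ring in one variable over $\bO$, and over this ring $\cG$ is the universal deformation of $\cG_{\bar y}$. The algebra $F_v\otimes\End_{O_v}(\cG_{\bar y})$ is $F_v\times F_v$ or a quaternion division algebra.
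\end{enumerate}
\end{thm}

See also \S4 of \cite{YZ}, and \cite{KM,Buzzard} for $F=\Q$. We shall also use \emph{Tate's theorem} (Theorem 4 of \cite{Tate}): the Tate module functor on $p$-divisible groups over $\bO$ is fully faithful.

\begin{rem}[signs]
Two opposite normalizations of canonical models occur in the literature, and passing between them replaces $V$ by its dual. Formula (\ref{rec}) and Theorem \ref{carayol} are normalized as for the modular curve and the torsion of its universal elliptic curve. This matching is forced. By the computation in Lemma \ref{fibre}, inertia would act on the dual of $V$ at a CM point through the inverse of a Lubin--Tate character, which does not occur in a $p$-divisible group.
\end{rem}

\section{Integral Witt vectors and divisible modules}
\label{s3}
This section contains general results which do not involve Shimura curves. In \S\ref{s3.1} we give a criterion for an algebraic Witt vector to be integral. In \S\ref{s3.2} we prove two lemmas on invariant functions.

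\subsection{A criterion for integrality}
\label{s3.1}
Let $K$ be any number field, $\idp$ a prime, $q=N\idp$, and $\pi\in O_K$ a uniformizer at $\idp$. Let $\cL$ be the Lubin--Tate module with $[\pi](x)=\pi x+x^q$. Choose torsion points $\lambda_0=0$, $\lambda_1\neq0,\ldots$ with $[\pi]\lambda_{n+1}=\lambda_n$. By \cite{LT}, the field $\bK_\infty:=\bigcup_n\bK(\lambda_n)$ contains $K_\idp^{ab}$, and $\bK(\lambda_n)$ has ring of integers $\bO[\lambda_n]$. The group $\Gal(\bK_\infty/\bK)$ consists of the $\sigma_u$ with $u\in O_\idp^\times$, and $\sigma_u\lambda_n=[u^{-1}]\lambda_n$. The symbol $\sigma_\pi$ is the Frobenius on $\bK$ and fixes every $\lambda_n$.

\begin{defn}[the rings $\cE$ and $\cR$]
Let $\cE$ be the ring of locally constant functions $h:O_\idp\to\bK_\infty$ with $h(ua)=\sigma_u^{-1}h(a)$ for $u\in O_\idp^\times$. It has the endomorphism $(\psi h)(a):=\sigma_\pi h(\pi a)$. Define $\ell_n\in\cE$ by $\ell_n(a):=[a]\lambda_n$, and put
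\[
\cR_n:=\bO[\ell_n]=\cO(\cL[\pi^n]_{\bO}),\qquad\cR:=\bigcup_n\cR_n.
\]
An $\bO$-subalgebra $\cS\subseteq\cE$ is a \emph{local $\Lambda$-ring} if $\psi h-h^q\in\pi\cS$ for all $h\in\cS$.
\end{defn}

Since $p\in\pi\bO$, it suffices to test this condition on generators of the $\bO$-algebra $\cS$. As $\psi\ell_n=\ell_{n-1}=\pi\ell_n+\ell_n^q$, the rings $\cR_n$ increase and $\cR$ is a local $\Lambda$-ring. The next lemma is a version of the maximality results of Borger and de Smit (cf.\ \S3 of \cite{BS08} and \S11 of \cite{BS18}).

\begin{lem}
\label{maximal}
Let $\cS\supseteq\cR$ be a local $\Lambda$-ring of functions with integral values. If $h\in\cS$ factors through $O_\idp/\pi^n$, then $h\in\cR_n$. In particular $\cS=\cR$.
\end{lem}
\begin{proof}
We first claim that if $g\in\cS$ vanishes at $1,\pi,\ldots,\pi^{r-1}$, then $g(\pi^r)/\pi^r$ is integral. This is clear for $r=0$. For $r>0$, the function $(\psi g-g^q)/\pi\in\cS$ vanishes at $1,\ldots,\pi^{r-2}$ and has the value $\sigma_\pi g(\pi^r)/\pi$ at $\pi^{r-1}$. The claim follows by induction.

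Now suppose that $h$ vanishes at $1,\ldots,\pi^{r-1}$, where $0\le r\le n$. The value $h(\pi^r)$ is fixed by $\sigma_u$ for all units $u\equiv1\bmod\pi^{n-r}$, so it lies in $\bK(\lambda_{n-r})$. By the claim, $h(\pi^r)=\pi^rP(\lambda_{n-r})$ with $P\in\bO[x]$. Substitute $\ell_r$ in the polynomial $[\pi^r](x)/x$. The result is a function $e\in\cR_n$ which equals $\pi^r$ on $\pi^rO_\idp$ and $0$ elsewhere. Hence $h-eP(\ell_n)$ vanishes at $1,\ldots,\pi^r$. Repeating this for $r=0,\ldots,n$, we subtract from $h$ an element of $\cR_n$ and obtain a function vanishing at $1,\ldots,\pi^n$. These points represent all the $O_\idp^\times$-orbits on $O_\idp/\pi^n$, so that function is zero.
\end{proof}

For a $K$-embedding $\iota:K^{ab}\to\bK_\infty$ and $\rho'\in\prod_{\idq\neq\idp}O_\idq$, consider the ring homomorphism
\[
r_{\iota,\rho'}:E_K\to\cE,\qquad\varphi\mapsto\bigl(a\mapsto\iota\varphi(a,\rho')\bigr).
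\]
By (\ref{equiv}), (\ref{comp}) and the compatibility of the local and global Artin maps, it is well defined and carries $\psi_\idp$ to $\psi$.

\begin{prop}[integrality criterion]
\label{criterion}
An element $\varphi\in E_K$ lies in $W_{K,(\idp)}$ if and only if $r_{\iota,\rho'}(\varphi)\in\cR$ for all $\iota$ and $\rho'$.
\end{prop}
\begin{proof}
Let $W'_\idp\subseteq E_K$ be the $R$-algebra defined by this condition, and put $W':=\bigcap_\idp W'_\idp$.

The ideles in $\hO_K$ are dense in it. So by (\ref{comp}) the functions in $W_K$ have integral values. The subring of $\cE$ generated by $\cR$ and $r_{\iota,\rho'}(W_K)$ is thus a local $\Lambda$-ring of functions with integral values, and it equals $\cR$ by Lemma \ref{maximal}. Hence $W_K\subseteq W'$.

Let $\varphi\in W'_\idp$, and choose $0\neq c\in O_K$ with $c\varphi\in W_K$. Choose $c'\in O_K\setminus\idp$ divisible by the prime-to-$\idp$ part of $cO_K$. Then $c'\varphi\in W'$. Thus $W'_\idp=W'_{(\idp)}$, and consequently $W'\cap\idp W'_\idp=\idp W'$.

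Since $\cR$ is a local $\Lambda$-ring, we have $\psi_\idp\varphi-\varphi^q\in\idp W'_\idp$ for $\varphi\in W'_\idp$. The ring $W'_\idp$ is also stable under $\psi_\idq$ for $\idq\neq\idp$, because $r_{\iota,\rho'}\circ\psi_\idq=r_{\iota\sigma_s,s\rho'}$ for a uniformizer $s$ of $K_\idq$. Therefore $W'$ is a $\Lambda$-ring. Each of its elements has finitely many distinct components, all algebraic integers. Hence $W'\subseteq W_K$, and $W'_\idp=W_{K,(\idp)}$.
\end{proof}

\subsection{Invariant functions}
\label{s3.2}
Invariants under a group of order divisible by $p$ need not commute with specialization. They do so for scalars acting on a divisible module of dimension one.

\begin{lem}[lifting invariants]
\label{scalars}
Let $D\to D'$ be a surjection of complete noetherian local $O_v$-algebras which are domains of characteristic zero with residue field $\bar k$. Let $\cG$ be a divisible $O_v$-module of dimension one over $D$, and $\Delta\subseteq O_v^\times$ a subgroup. Then for every $n$ the restriction map
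\[
\cO(\cG[\varpi^n])^\Delta\longrightarrow\cO(\cG[\varpi^n]_{D'})^\Delta
\]
is surjective.
\end{lem}
\begin{proof}
We may assume $n\ge1$. The group $\Delta$ permutes the connected components of $\cG[\varpi^n]$, which remain connected over $D'$. So it suffices to treat one component $\cC$, with $\Delta$ replaced by its stabilizer.

Let $\cG^0$ be the connected part of $\cG$, with coordinate $x$, and let $Q$ be the rank of $\cG^0[\varpi]$. The component $\cC$ lies over one point of $\cG/\cG^0$, whose annihilator is $\varpi^rO_v$ for some $r\le n$. The connected--\'etale sequence splits over $\bar k$. Thus $\cC_{\bar k}\simeq\cG^0[\varpi^n]_{\bar k}$, and
\[
\cO(\cC_{\bar k})=\bar k[y]/(y^{Q^n}).
\]
Lift $y$ to $\cO(\cC)$. By the \emph{order} of an element of $\cO(\cC)$ we mean the $y$-adic order of its reduction.

In a geometric fibre of characteristic zero, let $\cC_k$ be the set of points of $\cC$ killed by $\varpi^k$. It has $c_k:=Q^k$ elements for $r\le k\le n$. Put $\cC_{r-1}:=\emptyset$ and $c_{r-1}:=0$. The points of $\cC_k\setminus\cC_{k-1}$ have annihilator $\varpi^kO_v$. So the image $\Delta_k$ of $\Delta$ in $(O_v/\varpi^k)^\times$ acts freely on them, with
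\[
d_k:=(c_k-c_{k-1})/\#\Delta_k
\]
orbits. For $r\le k\le n$ we define two elements of $\cO(\cC)$.
\begin{itemize}
\item Let $e_k$ be the pullback of $[\varpi^{n-k}](x)/x$ under $\varpi^k:\cC\to\cG^0[\varpi^{n-k}]$. It equals $\varpi^{n-k}$ on $\cC_k$ and $0$ at the other points. Its order is $Q^k(Q^{n-k}-1)=Q^n-c_k$.
\item Let $\nu_k:=\prod_\delta\delta^*y$, where $\delta$ runs over representatives in $\Delta$ of $\Delta_k$. Its restriction to $\cC_k$ is $\Delta$-invariant, and each factor has order one.
\end{itemize}
The functions
\[
g_{k,i}:=e_k\nu_k^i\qquad(r\le k\le n,\ 0\le i<d_k)
\]
are $\Delta$-invariant, since this can be checked on the geometric generic fibre. The order of $g_{k,i}$ is $Q^n-c_k+i\,\#\Delta_k$, which lies in the interval $[Q^n-c_k,\,Q^n-c_{k-1})$. These orders are distinct and less than $Q^n$. By Nakayama's lemma the $g_{k,i}$ are part of a $D$-basis of $\cO(\cC)$.

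Their images therefore span a free direct summand $M$ of $\cO(\cC_{D'})$ consisting of invariants. Its rank $\sum d_k$ is the number of $\Delta$-orbits in the geometric generic fibre over $D'$, which is the rank of $\cO(\cC_{D'})^\Delta$. Since $\cO(\cC_{D'})/M$ is torsion-free, $M=\cO(\cC_{D'})^\Delta$.
\end{proof}

The second lemma is standard. The \emph{inertia group} of a maximal ideal $\mathfrak m$, for a group acting on a ring, consists of the $t$ with $ta-a\in\mathfrak m$ for all $a$.

\begin{lem}
\label{galois}
Let a profinite abelian group $P$ act on a ring $A$ with open stabilizers. Let $P'$ be an open subgroup containing the inertia groups of all maximal ideals. Then $A^{P'}$ is finite \'etale of degree $[P:P']$ over $A^P$, and some $c\in A^{P'}$ satisfies $\sum_{t\in P/P'}tc=1$.
\end{lem}
\begin{proof}
By Theorem 1.3 and Lemma 1.6 of \cite{CHR}, it suffices to show that the inertia groups of $P/P'$ on $A^{P'}$ are trivial. Let $\chi$ be a homomorphism from $A^{P'}$ to an algebraically closed field, with maximal kernel, and suppose $\chi\circ t=\chi$. The ring $A$ is integral over $A^{P'}$, so $\chi$ extends to a homomorphism $\tilde\chi$ on $A$ with maximal kernel. The group $P'$ is transitive on such extensions (\cite{Bourbaki}, V, \S2, and compactness). Thus $\tilde\chi\circ t=\tilde\chi\circ t'$ with $t'\in P'$. Then $tt'^{-1}$ lies in an inertia group, and $t\in P'$.
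\end{proof}

\section{The modularity theorem}
\label{s4}
We define modular vectors in \S\ref{s4.1}, and prove the three parts of the main theorem in \S\ref{s4.2}, \S\ref{s4.3} and \S\ref{s4.4}. Until \S\ref{s4.4}, $K$ is a CM field and $B$ is adapted to $K$.

\subsection{Modular vectors}
\label{s4.1}
Let $U$ be an open subgroup with $\hO_K^\times\subseteq U\subseteq\hO_B^\times$, and let $\idn$ be a nonzero ideal of $O_F$.

\begin{defn}[Witt deformation]
A \emph{Witt deformation of type $(U,\idn)$} is a map $f:\hO_B\to\modular$, $m\mapsto f_m$, such that:
\begin{enumerate}
\item every $f_m$ is finite at $x_0$;
\item $f_{um}=u\cdot f_m$ for all $u\in U$ and $m\in\hO_B$;
\item $f$ factors through $O_B/\idn O_B$.
\end{enumerate}
\end{defn}

\begin{defn}[modular vector]
The \emph{modular vector} $\widehat f$ of $f$ has the components
\[
\widehat f_\ida:=f_s([z,s^{-1}])\qquad(\ida\in I_K),
\]
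where $s$ is an idele generating $\ida$. We denote by $M_K$ the $K$-algebra of the modular vectors of Witt deformations with $U=\hO_B^\times$ and arbitrary $\idn$.
\end{defn}

The value is finite because $[z,s^{-1}]$ is conjugate to $x_0$ over $K$. It is independent of $s$ by the second axiom. For $B=M_2(\Q)$ and $U=GL_2(\widehat\Z)$ these are the definitions of \S4.1 of \cite{U3}, with coefficients in $K$, up to transposing $m$. Smaller groups $U$ are needed only in \S\ref{s4.3}.

\subsection{The modularity theorem for CM fields}
\label{s4.2}

\begin{thm}[modularity theorem]
\label{rational}
The modular vectors of the Witt deformations of type $(U,\idn)$ are exactly the elements of $E_K$ of level $\idn O_K$. The function attached to $\widehat f$ is $\rho\mapsto f_\rho(x_0)$. In particular,
\[
E_K=M_K.
\]
\end{thm}
\begin{proof}
Given $f$, put $\varphi(\rho):=f_\rho(x_0)\in K^{ab}$ for $\rho\in\hO_K$. Since $f_\rho$ is defined over $K$, (\ref{rec}) gives $f_\rho([z,s])=\sigma_s^{-1}\varphi(\rho)$ for $s\in\hK^\times$. Together with the second axiom this yields (\ref{equiv}). It also gives $\widehat f_\ida=\sigma_s\varphi(s)$ when $s$ generates $\ida$. So $\widehat f=\varphi\in E_K$, and it has level $\idn O_K$.

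Conversely, let $\varphi\in E_K$ have level $\idn O_K$. Let $U'$ be the kernel of $U\to(O_B/\idn O_B)^\times$, and consider the curve
\[
Y:=(X_{U'}\times O_B/\idn O_B)/U,\qquad(xu,m)\sim(x,um),
\]
over $K$. A rational function on $Y$ is the same as a map $f$ satisfying the second and third axioms. The points $([z,s],m)$ with $s\in\hK^\times$ form a finite Galois-stable subset $Z\subseteq Y(K^{ab})$. Define a function $\Phi$ on $Z$ by
\[
\Phi([z,s],\rho):=\sigma_s^{-1}\varphi(\rho)\qquad(\rho\in O_K/\idn O_K),
\]
and by $\Phi:=0$ at the points which have no representative of this form.

To see that $\Phi$ is well defined, suppose that $([z,s],\rho)$ and $([z,s'],\rho')$ are the same point of $Y$. Then $s'=\gamma su$ and $\rho=u\rho'$ for some $u\in U$ and some $\gamma\in B^\times$ fixing $z$. It follows that $\gamma\in K^\times$, and so $u\in U\cap\hK^\times=\hO_K^\times$. By (\ref{equiv}),
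\[
\sigma_{s'}^{-1}\varphi(\rho')=\sigma_s^{-1}\sigma_u^{-1}\varphi(\rho')=\sigma_s^{-1}\varphi(\rho).
\]
By (\ref{rec}), $\Phi$ is Galois-equivariant. It is therefore a regular function on the finite reduced closed $K$-subscheme of $Y$ defined by $Z$. This subscheme lies in a dense affine open subset of $Y$, to which $\Phi$ extends. The extension is a Witt deformation $f$ with $f_\rho(x_0)=\varphi(\rho)$.
\end{proof}

\subsection{The integral modularity theorem}
\label{s4.3}
We use the notation of \S\ref{s2.3}; in particular $B$ is split at the prime $v$ below $\idp$. Put
\[
w:=[O_K^\times:O_F^\times].
\]
This index is finite because $K$ is a CM field.

The image of $x_0$ in $\cX_K$ has as residue field the field $L\subseteq K^{ab}$ fixed by the $\sigma_u$ with $u\in O_{K,v}^\times$. This field is unramified at $\idp$. Let $S$ be the integral closure of $R$ in $L$. The point extends to $\Spec S\to\cX$, by properness or, for $B=M_2(\Q)$, by the potential good reduction of CM elliptic curves.

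Let $A_H$ be the semi-local ring of $\cX_H$ at the closed points in the image of $\Spec S$, and put
\[
A:=\varinjlim_HA_H,\qquad I:=\ker(A\to S),\qquad A':=A[w^{-1}I]\subseteq K\otimes_RA.
\]
The ideal $I$ lies in every maximal ideal of $A$. Evaluation at $x_0$ extends to $A'\to S$. By (\ref{rec}), the group $\hK^{v,\times}$ acts on $A$ and $A'$, and evaluation is equivariant if $t$ acts on $S$ by $\sigma_t^{-1}$.

Put $\cH:=\Hom_{O_v}(V,\cG)\simeq\cG^2$, so that
\[
\cH[\varpi^n]_K=(X\times O_{B,v}/\varpi^n)/O_{B,v}^\times.
\]
Let $f$ be a Witt deformation of type $(U,\idn)$ with $U\supseteq O_{B,v}^\times$. From now on $n$ is the exponent of $v$ in $\idn$. For each $m'\in\hO_B^v$, the map $(x,m_v)\mapsto f_{(m_v,m')}(x)$ is a rational function on $\cH[\varpi^n]_K$.

\begin{defn}[$\idp$-integral Witt deformation]
We call $f$ \emph{$\idp$-integral} if each of these functions is regular on $\cH[\varpi^n]_{A'}$. We denote by $M_{K,\idp}$ the set of modular vectors of $\idp$-integral Witt deformations of all types.
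\end{defn}

If $\idp\nmid w$, then $A'=A$, and the condition is regularity over a Zariski neighbourhood of the closure of the CM point. If $\idp\mid w$, the neighbourhood is replaced by the $\idp$-adic discs of radius $|w|_\idp$ about the CM points. This radius does not depend on $\idn$.

\begin{thm}[integral modularity theorem]
\label{integral}
An element of $E_K$ of level $\idn O_K$ lies in $W_{K,(\idp)}$ if and only if it is the modular vector of a $\idp$-integral Witt deformation of type $(U,\idn)$ for some $U$. In particular,
\[
W_{K,(\idp)}=M_{K,\idp}.
\]
\end{thm}

The proof uses three lemmas. The first translates Proposition \ref{criterion} into regularity on the CM fibres. The second shows that the CM locus is embedded in $\cX$. The third extends invariant functions from that locus. For a $K$-embedding $\iota:K^{ab}\to\bK_\infty$ we have $\iota(S)\subseteq\bO$, and we write $y_\iota\in\cX(\bO)$ for the resulting point.

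\begin{lem}
\label{fibre}
The action of $O_{K,v}$ on $V$ comes from an action on $\cG_{y_\iota}$. If $\varphi\in E_K$ has level $\idn O_K$, then for each $\rho'\in\hO_K^v$ the function $\varphi_{\rho'}:=\varphi(-,\rho')$ on $V/\varpi^nV$ is an element of $\cO(\cG[\varpi^n]_L)$, and the following are equivalent:
\begin{enumerate}
\item $\varphi\in W_{K,(\idp)}$;
\item $\iota\varphi_{\rho'}\in\cO(\cG_{y_\iota}[\varpi^n])$ for all $\iota$ and $\rho'$;
\item $\varphi_{\rho'}\in\cO(\cG[\varpi^n]_S)$ for all $\rho'$.
\end{enumerate}
\end{lem}
\begin{proof}
The geometric points of $\cG[\varpi^n]_L$ are the $(x_0,a)$ with $a\in V/\varpi^nV$. They are rational over $K^{ab}$, and for $u\in O_{K,v}^\times$ we have
\[
\sigma_u(x_0,a)=(x_0u^{-1},a)=(x_0,u^{-1}a).
\]
So (\ref{equiv}) says that $\varphi_{\rho'}$ is equivariant under $\Gal(K^{ab}/L)$, that is, $\varphi_{\rho'}\in\cO(\cG[\varpi^n]_L)$.

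The same formula shows that the absolute Galois group of $\bK$ acts on the Tate module $V$ of $\cG_{y_\iota}$ through the character $\sigma_u\mapsto u^{-1}$, $u\in O_\idp^\times$. If $v$ does not split in $K$, then $V=O_\idp$, and Tate's theorem gives $\cG_{y_\iota}\simeq\cL$. If $v$ splits, then $V=O_\idp\times O_{\bar\idp}$, and it gives $\cG_{y_\iota}\simeq\cL\times K_{\bar\idp}/O_{\bar\idp}$. In both cases $O_{K,v}$ acts as claimed.

Let $e$ be the ramification index of $\idp$ over $v$. We obtain an isomorphism of $\cG_{y_\iota}[\varpi^n]$ with $\cL[\pi^{en}]$, or with its product by the constant scheme $O_{\bar\idp}/\varpi^n$. After multiplication by a unit, it is given on the factor $O_\idp$ by $a\mapsto[a]\lambda_{en}$. Thus (2) says that all the functions $r_{\iota,\cdot}(\varphi)$ of \S\ref{s3.1} lie in $\cR_{en}$. By Proposition \ref{criterion} and Lemma \ref{maximal}, this is equivalent to (1). Finally, (2) and (3) are equivalent because $\cO(\cG[\varpi^n]_S)$ is a finite projective $S$-module and $S=\bigcap_\iota\{b\in L\mid\iota b\in\bO\}$.
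\end{proof}

The next proof uses the rigidity of canonical liftings (cf.\ \cite{Gross}).

\begin{lem}
\label{immersion}
The evaluation map $A\to S$ is surjective.
\end{lem}
\begin{proof}
Let $\bar A$ be its image and $P:=\Gal(L/K)$. By weak approximation $\hK^{v,\times}$ surjects onto $P$. So $\bar A$ is $P$-stable, and $\bar A^P=R$. It suffices to show that the inertia groups of $P$ on $\bar A$ are trivial. Indeed, for every open $P'\subseteq P$, Lemma \ref{galois} then shows that $\bar A^{P'}$ is finite \'etale over $R$ of degree $[P:P']$. It is thus normal with fraction field $L^{P'}$, and so equals $S^{P'}$.

Every maximal ideal of $\bar A$ is induced by some $\iota$. Put $y:=y_\iota$. We must show that if $t\in\hK^{v,\times}$ fixes the reduction $\bar y$ of $y$, then $yt=y$.

Choose $\alpha\in K\setminus F$ with $\alpha_v\in O_{K,v}^\times$. Since $x_0\alpha^v=x_0\alpha_v^{-1}$, the element $\alpha^v$ fixes $y$ and acts on $\cG_y$ as $\alpha_v^{-1}$. The stabilizer of $\bar y$ in $\hK^{v,\times}$ is abelian and acts on $\cG_{\bar y}$. Hence the automorphism $\theta$ of $\cG_{\bar y}$ induced by $t$ commutes with $\alpha_v$. Reduction embeds $O_{K,v}\subseteq\End(\cG_y)$ into $\End_{O_v}(\cG_{\bar y})$. By Theorem \ref{carayol}(3), the centralizer of $\alpha_v$ in $F_v\otimes\End_{O_v}(\cG_{\bar y})$ is $F_v[\alpha_v]=K\otimes_FF_v$. As $\theta$ and $\theta^{-1}$ are integral over $O_v$, we get $\theta\in O_{K,v}^\times$. So $\theta$ lifts to an automorphism of $\cG_y$.

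The element $t$ induces an isomorphism $\cG_y\to\cG_{yt}$ reducing to $\theta$. Composing with the lift of $\theta^{-1}$ gives an isomorphism reducing to the identity. Thus $\cG_y$ and $\cG_{yt}$ are isomorphic deformations of $\cG_{\bar y}$, and $y=yt$ by universality.
\end{proof}

Put $T:=\hO_K^{v,\times}$. It acts on $\cO(\cG[\varpi^n]_{A'})$ with open stabilizers. It acts on $\cO(\cG[\varpi^n]_S)$ by $(t\cdot h)(a)=\sigma_t^{-1}h(a)$.

\begin{lem}
\label{extension}
For every open subgroup $T'\subseteq T$, the restriction map
\[
\cO(\cG[\varpi^n]_{A'})^{T'}\longrightarrow\cO(\cG[\varpi^n]_S)^{T'}
\]
is surjective.
\end{lem}
\begin{proof}
Let $\Delta\subseteq T'$ be the kernel of the action on $S$. By class field theory, it consists of the elements of $T'$ of the form $\epsilon^v$ with $\epsilon$ in the closure of $O_K^\times$ in $\hO_K^\times$. Let $\Delta_0\subseteq\Delta$ consist of those for which $\epsilon$ can be taken in the closure of $O_F^\times$. The index $d:=[\Delta:\Delta_0]$ divides $w$. Given a $T'$-invariant $h$, we construct lifts invariant under $\Delta_0$, $\Delta$ and $T'$ in turn.

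\emph{The group $\Delta_0$.} The closure of $O_F^\times$ acts trivially on $X$. Hence $\epsilon^v\in\Delta_0$ acts trivially on $\cX$, and acts on $\cG$ as the scalar $\epsilon_v^{-1}\in O_v^\times$. The map
\[
\cO(\cG[\varpi^n]_A)^{\Delta_0}\longrightarrow\cO(\cG[\varpi^n]_S)^{\Delta_0}
\]
is therefore $A$-linear, and its formation commutes with flat base change. Let $D$ be the completed strict local ring of $A$ at a maximal ideal. By Theorem \ref{carayol} it is a power series ring over $\bO$, faithfully flat over the local ring. By Lemma \ref{immersion}, and since $L$ is unramified at $\idp$, we have $D\otimes_AS=D/ID=\bO$. Lemma \ref{scalars} shows that the map is surjective after base change to each such $D$. It is thus surjective, and $h$ has a $\Delta_0$-invariant lift $g_0\in\cO(\cG[\varpi^n]_A)$.

\emph{The group $\Delta$.} For $\delta\in\Delta$ the function $\delta g_0$ also lifts $h$, so $\delta g_0-g_0\in I\,\cO(\cG[\varpi^n]_A)$. Since $d\mid w$, the average
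\[
g_1:=g_0+\frac1d\sum_{\delta\in\Delta/\Delta_0}(\delta g_0-g_0)
\]
lies in $\cO(\cG[\varpi^n]_{A'})$. It is $\Delta$-invariant and lifts $h$.

\emph{The group $T'$.} The stabilizer $T''$ of $g_1$ in $T'$ is open and contains $\Delta$. The maximal ideals of $A$ are those of $A/I=S$, and $L/K$ is unramified at $\idp$. So their inertia groups in $T'$ lie in $\Delta$. Lemma \ref{galois} gives $c\in A^{T''}$ with $\sum_{t\in T'/T''}tc=1$. Then $\sum_{t\in T'/T''}t(cg_1)$ is $T'$-invariant and lifts $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Let $f$ be $\idp$-integral and $\varphi=\widehat f$. Specializing along $A'\to S\to\bO$, we see that the function $m_v\mapsto\iota f_{(m_v,\rho')}(x_0)$ is regular on $\cH_{y_\iota}[\varpi^n]$. The action of $O_{K,v}$ on $\cG_{y_\iota}$ defines a homomorphism
\[
\cG_{y_\iota}\to\cH_{y_\iota},\qquad a\mapsto(b\mapsto ba),
\]
which on Tate modules is the inclusion $O_{K,v}\subseteq O_{B,v}$. The pullback of our function is $\iota\varphi_{\rho'}$. So $\varphi\in W_{K,(\idp)}$ by Lemma \ref{fibre}.

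Conversely, let $\varphi\in W_{K,(\idp)}$ have level $\idn O_K$. By Lemma \ref{fibre} and (\ref{equiv}), $\rho'\mapsto\varphi_{\rho'}$ is a $T$-equivariant map from the finite set $\hO_K^v/\idn\hO_K^v$ to $\cO(\cG[\varpi^n]_S)$. Apply Lemma \ref{extension} to the stabilizer of one point in each orbit. This lifts the map to a $T$-equivariant map $\rho'\mapsto g_{\rho'}$ with values in $\cO(\cG[\varpi^n]_{A'})$. Put $g_{m'}:=0$ for the remaining $m'\in\hO_B^v/\idn\hO_B^v$; this preserves equivariance.

We regard the $g_{m'}$ as rational functions on $\cG[\varpi^n]_K$, equal to zero over the component of $\cX_K$ not containing $x_0$, if there is one. Pulling back along $\cH\to\cG$, $m_v\mapsto m_v(1)$, define
\[
f_{(m_v,m')}(x):=g_{m'}\bigl(x,m_v(1)\bigr).
\]
The map $f$ factors through $O_B/\idn O_B$. Each $f_m$ is finite at $x_0$, and $f_\rho(x_0)=\varphi(\rho)$ for $\rho\in\hO_K$. Let $U$ be the group of all $u\in\hO_B^\times$ such that $f_{um}=u\cdot f_m$ for every $m$. It is open, since it contains every $u\equiv1\bmod\idn$ which fixes the finitely many $f_m$. By construction it contains $O_{B,v}^\times\times T$, and hence $\hO_K^\times$. Thus $f$ is a $\idp$-integral Witt deformation of type $(U,\idn)$ with $\widehat f=\varphi$.
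\end{proof}

\begin{cor}
Over a CM field $K$, a vector is an integral Witt vector if and only if, for every prime $\idp$, it is the modular vector of a $\idp$-integral Witt deformation. One quaternion algebra suffices for all $\idp$ if $[F:\Q]$ is odd, and two suffice if it is even.
\end{cor}
\begin{proof}
We have $W_K=\bigcap_\idp W_{K,(\idp)}$. Use the algebras described in \S\ref{s2.2}; in the even case, take two with different ramified primes.
\end{proof}

\begin{rem}[the group $U$ and the index $w$]
Theorem \ref{integral} would be false with $U=\hO_B^\times$ only. Take $K=\Q(\sqrt{-5})$, $B=M_2(\Q)$ and $\idp=(13)$, so that $w=1$. The field $K(\sqrt5)$ is unramified over $K$. Hence the constant function $\varphi=\sqrt5$ lies in $W_K$, by Proposition \ref{criterion}. If $f$ is $\idp$-integral with $U=GL_2(\widehat\Z)$, then $f_0$ is a rational function of $j$ which is regular at the reduction of $j(O_K)=632000+282880\sqrt5$. Since $13\mid282880$, we get $f_0(x_0)\in R+13R\sqrt5$, and so $\widehat f\neq\varphi$.

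The index $w$ is used only in the second step of Lemma \ref{extension}. We have not decided whether $A'$ can be replaced by $A$ at the primes dividing $w$.
\end{rem}

\subsection{The range of the modularity theorem}
\label{s4.4}
Finally, we show that no other choice of Shimura variety extends the theorem to general number fields. Consider all Shimura data $(G,\mathfrak X)$ such that the connected centre of $G$ splits over a CM field. They include the adjoint data, those of Hodge type, and those of \S\ref{s2.2}. Let $\Omega\subseteq\C$ be the field generated by the reflex fields and the fields of definition of all their special points, at all levels. A modular function defined over $K\Omega$ takes its special values in $K\Omega$. Thus any modularity theorem for $K$ on these varieties implies condition (1) below.

\begin{thm}[range of modularity]
\label{range}
For a number field $K$, the following are equivalent:
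\begin{enumerate}
\item all components of all vectors in $E_K$ lie in $K\Omega$;
\item $K$ is totally real or a CM field.
\end{enumerate}
\end{thm}

Let $C$ be the compositum of all CM fields. It is Galois over $\Q$, and its subfields of finite degree are the totally real fields and the CM fields. The first lemma is well known (cf.\ \S12 of \cite{Milne}).

\begin{lem}
\label{omega}
We have $\Omega\subseteq C^{ab}$.
\end{lem}
\begin{proof}
A special point $h$ factors through a maximal torus $T\subseteq G$ defined over $\Q$. Let $Z$ be the centre of $G$. The torus $(T/Z)_\R$ is fixed by the Cartan involution $\mathrm{ad}\,h(i)$, so it is compact. Every complex conjugation therefore acts as $-1$ on the cocharacters of $T/Z$, and $T/Z$ splits over $C$. So does $T$, which is isogenous to $Z^\circ\times T/Z$. Hence the reflex field $E(h)$ lies in $C$. By the definition of canonical models, the points $[h,g]$ are rational over $E(h)^{ab}\subseteq C^{ab}$.
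\end{proof}

\begin{lem}
\label{notcm}
If $K^{ab}\subseteq KC^{ab}$, then $K\subseteq C$.
\end{lem}
\begin{proof}
Suppose that some $\tau\in\Gal(\bar\Q/C)$ is not the identity on $K$. Let $M$ be the Galois closure of $K$ over $\Q$. Choose an odd prime $l\nmid[M:\Q]$, and a prime $p\equiv1\bmod l$ which splits completely in $M$. By the Grunwald--Wang theorem there is a character $\Gal(\bar\Q/K)\to\Z/l$ ramified at exactly one prime $\idp$ above $p$. Let $\chi$ be its restriction to $\Gal(\bar\Q/M)$.

The element $\tau$ acts by conjugation on the characters of $\Gal(\bar\Q/M)$, through its image in $\Gal(M/\Q)$. The primes above $p$ at which $\chi$ ramifies are those above $\idp$, and the stabilizer of this set is $\Gal(M/K)$. Hence $(\tau-1)\chi\neq0$.

By hypothesis, the restriction of $\chi$ to $\Gal(\bar\Q/MC)$ factors through $\Gal(MC^{ab}/MC)\subseteq\Gal(C^{ab}/C)$. Conjugation by $\tau$ is trivial on this group. So $(\tau-1)\chi$ factors through $\Gal(MC/M)\subseteq\Gal(C/\Q)$. Conjugation by $\tau$ is trivial there too, since $\tau$ is the identity on $C$. Thus $(\tau-1)^2\chi=0$. But $\tau$ acts with order prime to $l$, so $(\tau-1)\chi=0$. This is a contradiction.
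\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Every $b\in K^{ab}$ is a component of a vector in $E_K$. Indeed, let $\idf$ be the finite part of the conductor of $K(b)/K$. Put $\varphi(\rho):=\sigma_u^{-1}b$ if $\rho\equiv u\bmod\idf$ for some $u\in\hO_K^\times$, and $\varphi(\rho):=0$ otherwise. Then $\varphi\in E_K$, and its component at $O_K$ is $b$. So (1) means that $K^{ab}\subseteq K\Omega$. By Lemmas \ref{omega} and \ref{notcm}, this implies (2).

Conversely, under (2) the field $K$ lies in a CM field $K'$. By (\ref{rec}) for $K'$, we have $K^{ab}\subseteq K'^{ab}\subseteq\Omega$.
\end{proof}

\begin{rem}
For a totally real field $F$ no special point is needed. The field $F^{ab}$ is already the field of constants of the tower of Shimura curves over $F$, as $\Q^{ab}$ is for the modular curves. The condition on the centre cannot simply be dropped from Theorem \ref{range}. For any $K$, the torus $\mathrm{Res}_{K/\Q}\mathbb G_m$ has a zero-dimensional Shimura variety whose canonical model is $\Spec K^{ab}$ by definition, and constant functions on it would give $E_K$ tautologically.
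\end{rem}

\begin{thebibliography}{99}
\bibitem{Borger} J.~Borger. The basic geometry of Witt vectors, I: The affine case. \emph{Algebra Number Theory} 5 (2011), 231--285.
\bibitem{BS08} J.~Borger and B.~de Smit. Galois theory and integral models of $\Lambda$-rings. \emph{Bull. Lond. Math. Soc.} 40 (2008), 439--446.
\bibitem{BS18} J.~Borger and B.~de Smit. Explicit class field theory and the algebraic geometry of $\Lambda$-rings. arXiv:1809.02295.
\bibitem{Bourbaki} N.~Bourbaki. \emph{Alg\`ebre commutative}, Chapitres 5--6. Hermann, 1964.
\bibitem{Buzzard} K.~Buzzard. Integral models of certain Shimura curves. \emph{Duke Math. J.} 87 (1997), 591--612.
\bibitem{Carayol} H.~Carayol. Sur la mauvaise r\'eduction des courbes de Shimura. \emph{Compositio Math.} 59 (1986), 151--230.
\bibitem{CHR} S.~U.~Chase, D.~K.~Harrison and A.~Rosenberg. Galois theory and Galois cohomology of commutative rings. \emph{Mem. Amer. Math. Soc.} 52 (1965).
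\bibitem{CMR} A.~Connes, M.~Marcolli and N.~Ramachandran. KMS states and complex multiplication. \emph{Selecta Math.} 11 (2005), 325--347.
\bibitem{Gross} B.~H.~Gross. On canonical and quasi-canonical liftings. \emph{Invent. Math.} 84 (1986), 321--326.
\bibitem{Gurney} L.~Gurney. Elliptic curves with complex multiplication and $\Lambda$-structures. arXiv:1710.08674.
\bibitem{KM} N.~Katz and B.~Mazur. \emph{Arithmetic Moduli of Elliptic Curves}. Princeton University Press, 1985.
\bibitem{LT} J.~Lubin and J.~Tate. Formal complex multiplication in local fields. \emph{Ann. of Math.} 81 (1965), 380--387.
\bibitem{Milne} J.~S.~Milne. Introduction to Shimura varieties. In \emph{Harmonic Analysis, the Trace Formula, and Shimura Varieties}, Clay Math. Proc. 4 (2005), 265--378.
\bibitem{Shimura} G.~Shimura. Construction of class fields and zeta functions of algebraic curves. \emph{Ann. of Math.} 85 (1967), 58--159.
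\bibitem{Tate} J.~Tate. $p$-divisible groups. In \emph{Proceedings of a Conference on Local Fields}, Springer, 1967, 158--183.
\bibitem{U3} T.~Uramoto. Semi-galois categories III: Witt vectors by deformations of modular functions. arXiv:2007.13367.
\bibitem{U4} T.~Uramoto. Semi-galois categories IV: A deformed reciprocity law for Siegel modular functions. arXiv:2305.13265.
\bibitem{Wei} W.~Wei. Moduli fields of CM-motives applied to Hilbert's 12-th problem. Preprint, 1994.
\bibitem{Y12} B.~Yalkinoglu. On Bost--Connes type systems and complex multiplication. arXiv:1010.0879.
\bibitem{Y13} B.~Yalkinoglu. On arithmetic models and functoriality of Bost--Connes systems. With an appendix by S.~Neshveyev. \emph{Invent. Math.} 191 (2013), 383--425.
\bibitem{Y25} B.~Yalkinoglu. On integral and $p$-adic Bost--Connes systems. arXiv:2507.23759.
\bibitem{YZ} X.~Yuan and S.-W.~Zhang. On the averaged Colmez conjecture. \emph{Ann. of Math.} 187 (2018), 533--638.
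\end{thebibliography}
\end{document}
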